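\documentclass[11pt,leqno]{article}
\usepackage{amsfonts,amssymb,amsthm,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{The Harnack inequality for graphs as a difference of two squares}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\footnotetext{Classification: 31C20, 05C50.\\
Keywords: graph Laplacian, Bakry--\'Emery curvature, Harnack inequality, eigenvalues, diameter.}

\begin{abstract}
We give a short proof of the Harnack inequality of Chung, Lin and Yau, with all of its parameters, by factoring a difference of two squares. The proof gives a stronger inequality, in which the maximum of the squared eigenfunction is replaced by an average along a random walk.
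\end{abstract}

\section{Introduction}

Consider a finite connected graph $G=(V,E)$ with positive edge weights $w_{xy}=w_{yx}$ and degrees $d_x=\sum_{y\sim x}w_{xy}$. Its random walk operator $P$ and its Laplace operator $\Delta$ act on functions $f:V\to\mathbb R$ by
$$Pf(x)=\frac1{d_x}\sum_{y\sim x}w_{xy}f(y),\qquad \Delta f=Pf-f.$$
By an eigenfunction with eigenvalue $\lambda$ we mean a function $f\not\equiv0$ with $-\Delta f=\lambda f$. The eigenvalue $0$ belongs to the constants, so we always take $\lambda>0$.

A Harnack inequality bounds the local variation
$$|\nabla f|^2(x)=\frac1{d_x}\sum_{y\sim x}w_{xy}\big(f(y)-f(x)\big)^2$$
of an eigenfunction in terms of its size. Chung and Yau \cite{CY} obtained $|\nabla f|^2\le8\lambda\max f^2$ for a class of homogeneous graphs. Chung, Lin and Yau \cite[Theorem 3.2]{CLY} then treated all graphs satisfying the curvature-dimension inequality $CD(m,\kappa)$, which we recall in Section 2. They showed that, for $\alpha>2-2\kappa/\lambda$,
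\begin{equation}\label{harnack}
|\nabla f|^2(x)+\alpha\lambda f^2(x)\le C_\alpha\max_{z\in V}f^2(z),
\qquad
C_\alpha=\frac{(\alpha^2-\frac4m)\lambda+2\kappa\alpha}{(\alpha-2)\lambda+2\kappa}\,\lambda .
\end{equation}
(Their statement also lists the endpoint $\alpha=2-2\kappa/\lambda$, where $C_\alpha$ is undefined.)

In this note we derive (\ref{harnack}) from the identity $(b-T)(b+T)=b^2-T^2$, where $T=\Delta+2\lambda-\kappa$ and $b$ is a number. The factor $b+T$ sends $f^2$ to the left side of (\ref{harnack}). The factor $b-T$ has a non-negative inverse. The curvature hypothesis is exactly a lower bound for $T^2f^2$.

We also deduce the eigenvalue/diameter inequality of \cite{CLY}, which for an unweighted graph of maximum degree $d$ and diameter $D$ reads
$$\lambda\ge\frac{1+2\kappa dD^2}{(4-\frac1m)\,dD^2}.$$
The references are given for credit and comparison; no proof below depends on them.

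\section{The Ricci curvature and eigenfunctions}

The curvature used here is that of Bakry and \'Emery \cite{BE}, which was studied on graphs by Schmuckenschl\"ager \cite{S} and by Lin and Yau \cite{LY}. It is built from the bilinear operators
\begin{align*}
2\Gamma(f,g)&=\Delta(fg)-f\Delta g-g\Delta f,\\
2\Gamma_2(f,g)&=\Delta\Gamma(f,g)-\Gamma(f,\Delta g)-\Gamma(g,\Delta f).
\end{align*}
Expanding the square in $|\nabla f|^2$ gives $|\nabla f|^2=2\Gamma(f,f)$. Inequalities between functions are meant at every vertex, and a number added to an operator stands for that multiple of the identity.

\begin{defn}
Let $1<m\le\infty$ and $\kappa\in\mathbb R$. The graph $G$ satisfies $CD(m,\kappa)$ if, for every $f:V\to\mathbb R$,
$$\Gamma_2(f,f)-\kappa\Gamma(f,f)\ge\frac1m(\Delta f)^2 .$$
\end{defn}

For an eigenfunction, this is a linear inequality in the single function $f^2$.

\begin{lem}\label{square}
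Let $G$ satisfy $CD(m,\kappa)$, let $-\Delta f=\lambda f$, and put $T=\Delta+2\lambda-\kappa$. Then
$$(T+\kappa)f^2=|\nabla f|^2\qquad\text{and}\qquad T^2f^2\ge\Big(\kappa^2+\frac{4\lambda^2}m\Big)f^2 .$$
\end{lem}

\begin{proof}
Since $\Delta f=-\lambda f$, the definitions of $\Gamma$ and $\Gamma_2$ read $2\Gamma(f,f)=(T+\kappa)f^2$ and $2\Gamma_2(f,f)=(T+\kappa)\Gamma(f,f)$. Hence
\[
(T^2-\kappa^2)f^2=2(T-\kappa)\Gamma(f,f)=4\Gamma_2(f,f)-4\kappa\Gamma(f,f)\ge\frac{4\lambda^2}mf^2 .\qedhere
\]
\end{proof}

The proof of (\ref{harnack}) in \cite{CLY} first expands $\Gamma_2$ as a sum over walks of length two, as does Robertson's version for complex functions \cite{R}. Chen and Liu \cite[Theorem 3.1]{ChL}, working on signed graphs, avoid this expansion by reading the two definitions as we just did. Theirs is the shortest earlier proof we know and the closest to ours; see Remark \ref{compare}. A different route to Harnack inequalities first establishes gradient estimates for the heat semigroup. See Lin and Liu \cite{LL} for such estimates, M\"unch and Rose \cite{MR} for a resulting Harnack inequality, and M\"unch \cite{M} for the case of Ollivier curvature.

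\section{Harnack inequality and eigenvalue bound}

For $s>0$, the geometric series
$$R_s:=s(s-\Delta)^{-1}=s(1+s-P)^{-1}=\sum_{k\ge0}\frac{s}{(1+s)^{k+1}}\,P^k$$
is a convex combination of powers of $P$. Thus $R_sg(x)$ is a weighted average of the values of $g$, and $R_s$ preserves inequalities.

The device of factoring a difference of squares and inverting one factor is borrowed from operator theory. There it is one way to prove the Kallman--Rota inequality $\|Au\|^2\le4\|u\|\,\|A^2u\|$ for generators of contraction semigroups \cite{KR}.

\begin{thm}\label{main}
Let $G$ satisfy $CD(m,\kappa)$ and let $f$ be an eigenfunction with eigenvalue $\lambda>0$. Let $\alpha>2-2\kappa/\lambda$, so that $s=(\alpha-2)\lambda+2\kappa>0$. Then $\alpha>0$, $C_\alpha>0$, and
$$|\nabla f|^2+\alpha\lambda f^2\ \le\ C_\alpha R_sf^2\ \le\ C_\alpha\max_{z\in V}f^2(z).$$
\end{thm}

\begin{proof}
Put $b=\alpha\lambda+\kappa$, so that $b-T=s-\Delta$. By Lemma \ref{square},
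\begin{equation}\label{key}
\begin{split}
(s-\Delta)\big(|\nabla f|^2+\alpha\lambda f^2\big)&=(b-T)(b+T)f^2\\
&\le\Big(b^2-\kappa^2-\frac{4\lambda^2}m\Big)f^2=sC_\alpha f^2 .
\end{split}
\end{equation}
Applying $s^{-1}R_s$ gives the first inequality.

If $\alpha\le0$, we could use that inequality with $0$ in place of $\alpha$. As $C_0\le0$, it would force $f$ to be constant, contrary to $\lambda>0$. So $\alpha>0$, the left side is positive somewhere, and therefore $C_\alpha>0$. The second inequality follows because an average is at most the maximum.
\end{proof}

\begin{rem}\label{compare}
Multiplied out, (\ref{key}) is the differential inequality used in \cite{CLY} and \cite{ChL}, and the positivity of $R_s$ is a linear form of the maximum principle. The saving comes from writing the inequality in factored form. The earlier proofs combine the Laplacians of $|\nabla f|^2$ and $f^2$, pass to a vertex maximizing $|\nabla f|^2+\alpha\lambda f^2$, solve for $|\nabla f|^2$ at that vertex, and substitute back to find $C_\alpha$. Their signs rest on a separate lemma giving $\kappa\le\lambda$. Here there is no extremal vertex, nothing is solved for or substituted back, and the constant is read off from $b^2-T^2$. The bound on $\kappa$ becomes a consequence: letting $s\downarrow0$ in $sC_\alpha>0$ gives the Lichnerowicz estimate $\kappa\le(1-\frac1m)\lambda$ of \cite{BCLL}.

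Since the series for $R_s$ converges on $\ell^\infty(V)$, the proof also applies unchanged to bounded eigenfunctions on infinite locally finite graphs, with $\sup$ in place of $\max$.
\end{rem}

The choice $s=2\lambda$, that is, $\alpha\lambda=4\lambda-2\kappa$, gives \cite[Theorem 3.3]{CLY}.

\begin{cor}\label{gradient}
Let $G$, $f$ and $\lambda$ be as in Theorem \ref{main}. Then
$$|\nabla f|^2\le|\nabla f|^2+(4\lambda-2\kappa)f^2\le\Big(\big(8-\tfrac2m\big)\lambda-4\kappa\Big)\max_{z\in V}f^2(z).$$
In particular, $|\nabla f|^2\le(8-\frac2m)\lambda\max f^2$ under $CD(m,0)$.
\end{cor}

We turn to the eigenvalue bound. Let $D$ be the diameter of $G$, and let $d$ be any number with $d_x\le d\,w_{xy}$ whenever $x\sim y$. If $G$ is unweighted, or if all weights are at least $1$, we may take $d$ to be the maximum degree. Some such normalization is needed, because scaling all the weights changes the degrees but not $\Delta$. We follow the path argument of \cite{CY,CLY}, with a separate estimate for the first edge to handle paths of odd length.

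\begin{thm}\label{diameter}
If $G$ satisfies $CD(m,\kappa)$, then every eigenvalue $\lambda>0$ satisfies
$$\lambda\ge\frac{1+2\kappa dD^2}{(4-\frac1m)\,dD^2}.$$
\end{thm}

\begin{proof}
Scale an eigenfunction so that $f(x_0)=1=\max|f|$ for some vertex $x_0$. By symmetry of the weights, $\lambda\sum_xd_xf(x)=-\sum_xd_x\Delta f(x)=0$, so $f$ is negative at some vertex. Take a shortest path $x_0,x_1,\dots,x_t$ to that vertex, and write $\delta_i=f(x_{i-1})-f(x_i)$.

Put $h=(4-\frac1m)\lambda-2\kappa$. Since $h\le4\lambda-2\kappa$, Corollary \ref{gradient} gives $|\nabla f|^2\le2h$ everywhere and $|\nabla f|^2(x_0)\le h$. Consequently $\delta_1\le\sqrt{dh}$, and for $1\le i<t$,
$$\delta_i+\delta_{i+1}\le\sqrt{2(\delta_i^2+\delta_{i+1}^2)}\le\sqrt{2d\,|\nabla f|^2(x_i)}\le2\sqrt{dh}.$$
Group the edges of the path in consecutive pairs, leaving the first edge alone if $t$ is odd. Then
$$1<f(x_0)-f(x_t)=\sum_{i=1}^t\delta_i\le t\sqrt{dh}\le D\sqrt{dh}.$$
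Thus $h>1/(dD^2)$, and the claim follows by solving for $\lambda$.
\end{proof}

\begin{cor}
If $G$ satisfies $CD(m,0)$, then every eigenvalue $\lambda>0$ satisfies
$$\lambda\ge\frac1{(4-\frac1m)\,dD^2}.$$
\end{cor}

Theorem \ref{diameter} is the bound displayed at the end of the proof of \cite[Theorem 3.5]{CLY}. It implies the weaker bound $\lambda\ge(1+4\kappa dD^2)/\big((8-\frac2m)dD^2\big)$ in the statement of that theorem.

\end{document}
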